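\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{dsfont}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\1{\mathds{1}}
\def\eps{\varepsilon}
\def\Lam{\Lambda}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\dotprod}[2]{\langle #1 , #2 \rangle}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\relint}{\operatorname{relint}}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{corollary}[lem]{Corollary}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\secref}[1]{Section~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\corref}[1]{Corollary~\ref{#1}}

\begin{document}

\title{Spectrality of product domains with a convex factor}
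\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subset\R^n$ be a convex body and $B\subset\R^m$ a bounded, measurable set.
We prove that $A\times B$ is spectral if and only if both factors are spectral,
provided that $n\le 5$, or that $A$ is a zonotope or a primitive parallelohedron of
any dimension. For general convex bodies this was known when $n\le 2$.
The set $B$ may be replaced by an arbitrary probability measure. When $A$ is
indecomposable we also determine all the spectra of the product.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{}
A finite, positive Borel measure $\mu$ on $\R^d$ is called \emph{spectral} if there is a
countable set $\Lam\subset\R^d$ for which the functions
\[
e_\lambda(x)=e^{2\pi i\dotprod{\lambda}{x}},\quad \lambda\in\Lam,
\]
form an orthogonal basis in $L^2(\mu)$. Such a set $\Lam$ is a \emph{spectrum} for
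$\mu$. The same terms are applied to a bounded set $\Omega$ of positive measure, by
taking $\mu$ to be the restriction $m_\Omega$ of Lebesgue measure to $\Omega$.

Fuglede \cite{Fug74} showed that if $\Omega$ tiles the space along a lattice $L$, then
the dual lattice $L^*$ is a spectrum for $\Omega$. He conjectured that the spectral sets
are precisely the translational tiles. This is false in general \cite{Tao04, KM06}, but
it is true for convex bodies, as Lev and Matolcsi \cite{LM22} proved after earlier work
in dimensions two \cite{IKT03} and three \cite{GL17}.

A convex body which tiles by translations is called a \emph{parallelohedron}. By the
theorem of Venkov and McMullen \cite{Ven54, McM80}, it is a centrally symmetric polytope
with centrally symmetric facets, and each of its belts has four or six facets. Here a
\emph{belt} is the collection of facets parallel to a given face of codimension two.

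\subsection{}
A product of two spectral sets is spectral. The converse problem was first studied by
Greenfeld and Lev \cite{GL16}, who proved that if $A$ is an interval or a cube and
$A\times B$ is spectral, then so is $B$. Kolountzakis \cite{Kol16} found another proof,
which also applies when $A$ is a union of two intervals. Some assumption on the factors
is necessary, since Somlai \cite{Som24} constructed a spectral product with a
non-spectral factor.

Suppose now that $A\subset\R^n$ is a convex body and $A\times B$ is spectral. Greenfeld
and Lev \cite{GL20} proved that both factors are spectral when $A$ is a polygon in the
plane. Kolountzakis, Lev and Matolcsi \cite[Theorem~1.6]{KLM23} proved that the convex
factor $A$ is spectral in every dimension, but their theorem says nothing about $B$. So
the spectrality of $B$ is known for $n\le2$, and by iteration for products of intervals
and polygons. We are not aware of any other convex body for which it was known; the
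truncated octahedron and the rhombic dodecahedron, for instance, are not covered.

Our main result is the following:

\begin{thm}\label{thmA}
Let $A\subset\R^n$ be a convex body which satisfies one of these conditions:
\begin{enumerate}
\item\label{c1} $n\le5$;
\item\label{c2} $A$ is a zonotope, that is, a Minkowski sum of finitely many segments;
\item\label{c3} $A$ is a parallelohedron all of whose belts have six facets.
\end{enumerate}
Let $B\subset\R^m$ be a bounded set of positive measure. Then $A\times B$ is spectral if
and only if $A$ and $B$ are both spectral.
\end{thm}

In \eqref{c2} and \eqref{c3} the dimension is arbitrary. Condition \eqref{c3} holds for
all primitive parallelohedra (those for which exactly $n+1$ tiles meet at each vertex of
the face-to-face tiling), and in particular for the Voronoi cell of a generic lattice.
We do not settle the problem for all convex bodies in dimensions $n\ge6$; what is
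missing is explained in \secref{secRem}.

\subsection{}
Kolountzakis, Lai, Lai and Li \cite{KLLL26} extended the theorem of \cite{GL16} to the
product of a cube with a possibly singular measure, see also \cite{Zho26}. Our result
holds in this generality as well, and in this form it appears to be new already when $A$
is a hexagon.

\begin{thm}\label{thmB}
Let $A\subset\R^n$ be a convex body and $\nu$ a Borel probability measure on $\R^m$,
such that $m_A\times\nu$ is spectral. Then $A$ is spectral. If moreover $A$ is an affine
image of a product of one or more convex bodies, each satisfying one of the conditions
\eqref{c1}--\eqref{c3}, then $\nu$ is spectral too.
\end{thm}

A convex body is \emph{indecomposable} if it is not an affine image of a product of two
convex bodies of positive dimension. For such bodies we can list all the spectra of the
product.

\begin{thm}\label{thmC}
Let $A\subset\R^n$ be an indecomposable parallelohedron satisfying one of the conditions
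\eqref{c1}--\eqref{c3}, and let $L$ be the lattice of its face-to-face tiling. Let $\nu$
be a Borel probability measure on $\R^m$. Then $\Lam\subset\R^n\times\R^m$ is a spectrum
for $m_A\times\nu$ if and only if there is an orthogonal decomposition
\[
L^2(\nu)=\bigoplus_{c\in\R^n/L^*}H_c
\]
such that for every $u\in\R^n$, the system $\{e_v : (u,v)\in\Lam\}$ is an orthonormal
basis in $H_{u+L^*}$.
\end{thm}

Of course, all but countably many of the spaces $H_c$ are zero. Zhou
\cite[Theorem~1.3]{Zho26} obtained a description of this kind when the zeros of the
Fourier transform of the first factor, together with the origin, form a group. This
covers an interval, but not a convex polytope of higher dimension.

\begin{corollary}\label{corD}
A spectral convex body satisfying one of the conditions \eqref{c1}--\eqref{c3} has a
unique spectrum up to translation if and only if it is indecomposable.
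\end{corollary}

In dimensions two and three this is due to Greenfeld and Lev \cite{GL17}.

\subsection{}
The proofs of the spectrality of the second factor in the papers above rely on
information about the zeros of $\widehat{\1}_A$, which is hard to obtain in high
dimensions. We work instead on the space side. A spectrum for $m_A\times\nu$ gives a
basis in the space of functions on $A$ with values in $L^2(\nu)$. Expansion in this basis
extends each such function to a function $g$ on $\R^n$, and the integral of $\|g\|^2$ is
the same over all translates of $A$. This point of view goes back to the unitary groups
of local translations in \cite{Fug74}. The way we use the positivity of $\|g\|^2$ is
inspired by the weak tiling method of \cite{LM22}.

We first show that $\|g\|^2$ has the same integral over a facet of $A$ and over the
opposite one, which is its translate by a vector $\tau$. The main step is to pass this
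identity down to faces of lower dimension, and to intersections of certain central
sections of $A$. If we can reach a single point, then $\|g\|$ is $\tau$-periodic, and
\thmref{thmC} follows easily. Whether a point can be reached is a geometric question about
$A$. It is treated in Sections \ref{secPar} and \ref{secRig}, while the analytic part
of the proof, which is valid for every parallelohedron, occupies Sections \ref{secVec}
and \ref{secBal}.


\section{Parallelohedra and their faces}\label{secPar}

\subsection{}\label{secNot}
Let $A\subset\R^n$ be a parallelohedron, translated so that $A=-A$. For a facet $F$ of
$A$ we let $\tau_F$ be twice the center of $F$, so that $F-\tau_F=-F$. We let $n_F$ be
the linear functional which equals $1$ on $F$. Thus $n_F(\tau_F)=2$, and $A$ is the unit
ball of the norm
\[
\|x\|_A=\max_F n_F(x).
\]
By \cite{Ven54, McM80}, the vectors $\tau_F$ generate a lattice $L$, and the translates
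$A+l$ $(l\in L)$ form a face-to-face tiling. This means that the intersection of any two
of them is empty or is a face of both.

All polytopes below are convex and non-empty. For a polytope $\Phi$ we denote by
$\aff\Phi$ its affine hull, by $\lin\Phi$ the linear subspace parallel to $\aff\Phi$, and
by $\relint\Phi$ its relative interior.

\begin{lem}\label{lemOpp}
Let $\Phi$ be a face of $A$ which meets both $F$ and $-F$, where $F$ is a facet of $A$.
Then $\Phi\cap(-F)=(\Phi\cap F)-\tau_F$. In particular, $\tau_F\in\lin\Phi$.
\end{lem}

\begin{proof}
Let $D=\{l\in L:\Phi\subset A+l\}$. We first check that
\begin{equation}\label{eqInt}
\Phi=\bigcap_{l\in D}(A+l).
\end{equation}
Fix $x\in\relint\Phi$. As the tiling is face-to-face, $\Phi$ is a face of every tile
containing $x$. Let $y$ belong to the right-hand side of \eqref{eqInt}. For small $s>0$
the point $y'=x+s(x-y)$ lies in a tile containing $x$. This tile contains the segment
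$[y,y']$, whose relative interior meets the face $\Phi$. Hence $y\in\Phi$, which proves
\eqref{eqInt}.

The functional $n_F$ takes both values $\pm1$ on $\Phi$. For $l\in D$ we have
$\Phi-l\subset A$, and so $n_F(l)=0$. If $p\in\Phi\cap F$, it follows that $p-l\in F$,
hence $p-l-\tau_F\in A$. By \eqref{eqInt} we get $p-\tau_F\in\Phi\cap(-F)$. The other
inclusion is obtained by exchanging $F$ and $-F$.
\end{proof}

\subsection{}
Let $\Phi$ be a face of $A$, and let $\Psi$ be a facet of $\Phi$. We say that $\Psi$ is
\emph{tight} in $\Phi$ if there is a facet $F$ of $A$ such that $\Psi\subset F$ and $\Phi$
meets $-F$. In this case $\Psi=\Phi\cap F$. Otherwise we say that $\Psi$ is \emph{loose}
in $\Phi$.

\begin{lem}\label{lemLoose}
If $\Psi$ is loose in $\Phi$, then $\Phi-x\subset\inte(2A)$ for every $x\in\relint\Psi$.
\end{lem}

\begin{proof}
If not, then $n_F(x-p)=2$ for some $p\in\Phi$ and some facet $F$ of $A$. Then $x\in F$
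and $p\in-F$. Since $x\in\relint\Psi$ we get $\Psi\subset F$, so $\Psi$ is tight.
\end{proof}

A face of $A$ will be called \emph{full} if all its facets are tight in it. Vertices are
considered to be full. A linear subspace $U\subset\R^n$ will be called \emph{saturated}
if $\tau_F\in U$ for every facet $F$ of $A$ which meets $U$. Clearly, an intersection of
saturated subspaces is saturated.

\begin{lem}\label{lemFull}
If $\Phi$ is a full face, then $U=\lin\Phi$ is saturated, and $A\cap U$ is a translate of
$\Phi$.
\end{lem}

\begin{proof}
We may assume that $\dim\Phi\ge1$. By \lemref{lemOpp}, each facet of $\Phi$ has an
opposite facet which is a translate of it. Minkowski's theorem states that a polytope is
determined up to translation by the outer normals and the volumes of its facets. Applying
it to $\Phi$ and $-\Phi$ shows that $\Phi$ is centrally symmetric. Hence $\Phi$ is a
translate of $P=\frac12(\Phi-\Phi)$, and $P\subset A\cap U$.

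For each facet of $\Phi$, the functional $n_F$ provided by its tightness has range
$[-1,1]$ on $\Phi$, and therefore on $P$. So $P$ is defined in $U$ by some of the
inequalities $n_F\le1$, and it follows that $P=A\cap U$. Finally, if a facet $F$ meets
$U$ then it meets $P$. Then $\Phi$ meets both $F$ and $-F$, and $\tau_F\in U$ by
\lemref{lemOpp}.
\end{proof}

\subsection{}
Let $F$ be a facet of $A$. A face $\Phi$ is said to be \emph{accessible from $F$} if
there is a chain
\[
F=\Phi_0\supset\Phi_1\supset\dots\supset\Phi_k=\Phi \quad (k\ge0)
\]
in which each $\Phi_i$ $(i\ge1)$ is a loose facet of $\Phi_{i-1}$. We define
\begin{equation}\label{eqV}
V(F)=\bigcap\,\{\lin\Phi : \text{$\Phi$ is full and accessible from $F$}\}.
\end{equation}
Any such chain can be continued until it reaches a full face. Hence
$V(F)\subset\lin\Phi$ for every face $\Phi$ accessible from $F$.

We say that $A$ is \emph{rigid} if the vectors $\tau_F$ with $V(F)=\{0\}$ generate the
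lattice $L$. All these notions are invariant under invertible linear maps.


\section{Rigid parallelohedra}\label{secRig}

In this section we verify that the parallelohedra in \thmref{thmC} are rigid. In fact,
they satisfy $V(F)=\{0\}$ for every facet $F$.

\subsection{}
\begin{lem}\label{lemBelt}
A parallelohedron all of whose belts have six facets is rigid.
\end{lem}

\begin{proof}
Let $F$ be a facet of $A$, and suppose that a facet $G=F\cap F'$ of $F$ is tight in $F$,
where $F$ meets $-F'$. By \lemref{lemOpp}, $F\cap(-F')$ is a translate of $G$. So the
projection of $A$ along $\lin G$ is a symmetric polygon in which $F',F,-F'$ give three
consecutive edges. This polygon is a parallelogram, and the belt of $G$ has four facets,
contrary to the assumption.

Hence every facet $G$ of $F$ is accessible from $F$, and $V(F)$ is parallel to all of
them. Since $V(F)\subset\lin F$ and $F$ is bounded, we get $V(F)=\{0\}$.
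\end{proof}

\subsection{}
In the next two lemmas we show that a full face $\Phi$ with $0<\dim\Phi<n$ forces $A$ to
be decomposable. This is enough, since if there is no such face then all the faces in
\eqref{eqV} are vertices. In both proofs we write $U=\lin\Phi$, and we let $\mathcal T$ be
the set of facets $F$ of $A$ such that $\Phi$ meets both $F$ and $-F$. As $\Phi$ is full,
\begin{equation}\label{eqT}
\Phi=\{p\in\aff\Phi : n_F(p)\le1 \text{ for all } F\in\mathcal T\}.
\end{equation}
In particular, the functionals $n_F$ $(F\in\mathcal T)$ have no common zero in
$U\setminus\{0\}$.

\begin{lem}\label{lemZon}
An indecomposable parallelohedron which is a zonotope is rigid.
\end{lem}

\begin{proof}
A face of a zonotope is a translate of the sum of some of its generating segments. Hence
$A=\Phi+A'$ for some zonotope $A'$. For $F\in\mathcal T$ the functional $n_F$ has the same
range on $\Phi$ and on $A$, so it is constant on $A'$. It follows that
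$U\cap\lin A'=\{0\}$, and so $A$ is decomposable.
\end{proof}

\subsection{}
The \emph{Voronoi cell} of a lattice consists of the points for which the origin is a
nearest lattice point. A \emph{Delaunay polytope} is the convex hull of all the lattice
points nearest to a given point. We will use two known facts.

The first is that every parallelohedron of dimension $n\le5$ is an affine image of the
Voronoi cell of a lattice. This is due to Delaunay \cite{Del29} for $n\le4$, and to
Garber \cite{Gar25} for $n=5$.

The second is that in a lattice of rank at most four, the differences of the vertices of
any full-dimensional Delaunay polytope generate the lattice. For Delaunay triangulations
this goes back to Voronoi \cite{Vor08}, see also \cite{DG20}. The general case follows,
since a small generic perturbation of the Euclidean metric refines the Delaunay
subdivision to a Delaunay triangulation.

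\begin{lem}\label{lemFive}
An indecomposable parallelohedron of dimension $n\le5$ is rigid.
\end{lem}

\begin{proof}
We may assume that $A$ is the Voronoi cell of $L$, so that
$n_F(p)=2\dotprod{p}{\tau_F}/|\tau_F|^2$. The vectors $\tau_F$ $(F\in\mathcal T)$ lie in
$U$ by \lemref{lemOpp}, and they span $U$ by \eqref{eqT}. Thus $L\cap U$ has full rank in
$U$, and the orthogonal projection $L'$ of $L$ on $U^\perp$ is a lattice of rank at most
four.

Let $x$ be the point of $\aff\Phi$ lying in $U^\perp$. By \eqref{eqT} we have
$\Phi=x+P$, where
\[
P=\{y\in U: |y|\le|y-\tau_F| \text{ for all } F\in\mathcal T\}.
\]
The set $P$ contains the Voronoi cell of $L\cap U$ in $U$. So for every $l'\in L'$ there
is $y\in P$ with $l'+y\in L$. Since $x+y\in A$, the point $x+y$ is not closer to $l'+y$
than to the origin, that is,
\begin{equation}\label{eqNear}
|x|^2+|y|^2\le|x-l'|^2 .
\end{equation}

Let $N$ be the set of points of $L'$ nearest to $x$. By \eqref{eqNear} we have $0\in N$,
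and moreover $y=0$ whenever $l'\in N$. Hence $N\subset L$. If $G$ is a facet of $A$
containing $\Phi$, then $\tau_G\in U^\perp$ and $|x-\tau_G|=|x|$, so $\tau_G\in N$. These
vectors span $U^\perp$, and therefore $N$ is the vertex set of a full-dimensional Delaunay
polytope of $L'$. It follows that $N$ generates $L'$, and so $L'\subset L$. Thus $L$ is the
orthogonal sum of $L\cap U$ and $L'$, and $A$ is the product of their Voronoi cells.
\end{proof}


\section{Vector-valued bases and weak tiling}\label{secVec}

\subsection{}
Let $A\subset\R^n$ be a convex body of volume one with $0\in\inte A$. Let $H$ be a
non-zero separable complex Hilbert space, with norm $\|\cdot\|$. In this section and the
next one we assume that the space $L^2(A,H)$ of $H$-valued functions has an orthonormal
basis of the form
\begin{equation}\label{eqBasis}
\{e_{u_j}\varphi_j\}_{j\in J},\quad u_j\in\R^n,\quad \varphi_j\in H,\quad
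\|\varphi_j\|=1.
\end{equation}
The points $u_j$ need not be distinct.

A translation multiplies each of the functions \eqref{eqBasis} by a constant of modulus
one, so they form an orthonormal basis in $L^2(A+t,H)$ for every $t\in\R^n$. Let $\E$ be
the Hilbert space of sums
\begin{equation}\label{eqSeries}
g=\sum_{j}c_j e_{u_j}\varphi_j,\quad \|g\|_\E^2=\sum_j|c_j|^2<\infty,
\end{equation}
which converge in $L^2_{\mathrm{loc}}(\R^n,H)$. This space is invariant under translations, and
the restriction map $\E\to L^2(A+t,H)$ is unitary for every $t$. In particular,
\begin{equation}\label{eqConst}
\int_{A+t}\|g(x)\|^2dx=\|g\|_\E^2,\quad t\in\R^n.
\end{equation}
We denote by $\E_0$ the subspace of $\E$ formed by the locally uniform limits of finite
sums \eqref{eqSeries}. Its elements are continuous functions.

Suppose that $f\in L^2(\R^n,H)$ vanishes outside $A+t$. We let $Ef$ be the element of $\E$
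which agrees with $f$ on $A+t$. If $f$ also vanishes outside $A+t'$, then the intersection
of the two translates already accounts for the whole integral in \eqref{eqConst}. Hence
$Ef=f$ on $A+t'$ as well. So $Ef$ does not depend on the choice of $t$, and $E$ commutes
with translations.

\begin{lem}\label{lemSmooth}
If $f$ is smooth and supported in the interior of $A+t$, then $Ef\in\E_0$.
\end{lem}

\begin{proof}
If $c_j$ are the coefficients of $f$, then integration by parts shows that those of
$\partial^\alpha f$ are $(2\pi iu_j)^\alpha c_j$. So the series \eqref{eqSeries} converges
in $L^2_{\mathrm{loc}}$ after any number of termwise differentiations. By the Sobolev
inequality it converges locally uniformly.
\end{proof}

\subsection{}
We will use the following theorem from \cite[Theorem~1.4]{KLM23}, which is based on
\cite{LM22}: \emph{if $K$ is a convex body, and $\1_K\ast\rho=\1_{\R^n\setminus K}$ a.e.\
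for some positive, locally finite measure $\rho$, then $K$ is a parallelohedron.}

\begin{lem}\label{lemWeak}
If $L^2(A,H)$ has an orthonormal basis \eqref{eqBasis}, then $A$ is a parallelohedron.
\end{lem}

\begin{proof}
Fix a unit vector $\varphi\in H$. For $0<\eps<1$ let
$f_\eps=\eps^{-n/2}\1_{\eps A}\varphi$ and $h_\eps=\|Ef_\eps\|^2$. By \eqref{eqConst} we
have $h_\eps\ast\1_{-A}=1$. So the measures $h_\eps\,dx$ are uniformly bounded on each
compact set, and along some sequence $\eps\to0$ they converge vaguely to a positive
measure $\mu$ with $\mu\ast\1_{-A}=1$ a.e. Since $h_\eps$ has integral one over $\eps A$,
we have $\mu(\{0\})\ge1$. Now apply the quoted theorem to $K=-A$ and $\rho=\mu-\delta_0$.
\end{proof}

\subsection{}
From now on we assume that $A=-A$, and use the notation of \secref{secNot}. Let
$0<\delta<1$. The set $b+\delta A$ is contained in $A+t$ for every $t\in b+(1-\delta)A$,
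and these translates cover $b+(2-\delta)A$. Hence
\begin{equation}\label{eqGap}
f=0 \text{ outside } b+\delta A\quad\Longrightarrow\quad
Ef=f \text{ a.e.\ on } b+(2-\delta)A.
\end{equation}
If $f$ is smooth, then the equality holds everywhere on this set, by continuity.

We define a set $\Sigma\subset\R^n$ as follows: $z\notin\Sigma$ if there is $0<\eps<1$
such that $Ef$ vanishes on $z+\eps A$ for every smooth $f$ supported in $\eps A$. The
set $\Sigma$ is closed.

\begin{lem}\label{lemSupp}
If $f$ is smooth and its support $C$ lies in the interior of a translate of $A$, then $Ef$
vanishes outside $C+\Sigma$.
\end{lem}

\begin{proof}
Let $p\notin C+\Sigma$. For each $b\in C$ we have $p-b\notin\Sigma$. So $b$ has a
neighborhood such that $(Ef')(p)=0$ for every smooth $f'$ supported in it. The assertion
follows by a partition of unity.
\end{proof}


\section{Balanced polytopes}\label{secBal}

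\subsection{}
Integrals over a polytope, or over its subsets, are taken with respect to the Lebesgue
measure of its affine hull (the unit mass, in the case of a point). We say that a polytope
$\Phi\subset\R^n$ is \emph{$\tau$-balanced} if
\begin{equation}\label{eqBal}
\int_{\Phi}\|g\|^2=\int_{\Phi+\tau}\|g\|^2,\quad g\in\E_0 .
\end{equation}
In this case all the translates of $\Phi$ are also $\tau$-balanced. By polarization,
\eqref{eqBal} then holds with $\dotprod{g}{g'}$ in place of $\|g\|^2$, for any
$g,g'\in\E_0$.

\emph{To establish \eqref{eqBal} it is enough to prove the inequality ``$\le$'' for all
$g\in\E_0$.} Indeed, if $g$ is a finite sum, then $q(y)=\int_{\Phi+y}\|g\|^2$ is a
trigonometric polynomial. The inequality, applied to the translates of $g$, shows that
$q(y+\tau)-q(y)$ is non-negative. It has mean value zero, so it vanishes identically. The
general case follows by passing to the limit.

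\begin{lem}\label{lemFacet}
Every facet $F$ of $A$ is $\tau_F$-balanced.
\end{lem}

\begin{proof}
Write $\tau=\tau_F$. Let $Q$ be a compact subset of $\relint(-F)$, and let $O$ be an open
neighborhood of $F$. A point $x\in Q$ lies in no facet other than $-F$, so for $y\in A$ the
equality $\|y-x\|_A=2$ is possible only if $y\in F$. By compactness there is $0<\delta<1$
such that
\begin{equation}\label{eqFar}
\|y-x\|_A\le2-2\delta,\quad x\in Q,\quad y\in A\setminus O.
\end{equation}
Let $\Gamma$ be the union of the facets $G$ with $n_G(\tau)>0$. For $0<\eps<\delta/2$ put
\[
S=Q+(0,\eps)\tau,\quad S'=(\Gamma\cap O)+(0,\eps]\tau .
\]
The set $S$ is contained in $A$ and is disjoint from $A+\eps\tau$.

We claim that if $f$ vanishes outside $S$, then $Ef=0$ a.e.\ on
$(A+\eps\tau)\setminus S'$. Splitting $f$ into finitely many pieces, we may assume that it
also vanishes outside $x+\delta A$ for some $x\in Q$. On $A\cap(A+\eps\tau)$ we have
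$Ef=f=0$. Any other point of $(A+\eps\tau)\setminus S'$ has the form $y+s\tau$, where
$y\in\Gamma\setminus O$ and $0<s\le\eps$. By \eqref{eqFar} it lies in $x+(2-\delta)A$, so
the claim follows from \eqref{eqGap}.

Now let $g\in\E_0$ and $g'=E(g\1_S)$. We compute $\dotprod{g}{g'}_\E$ once on $A$ and once
on $A+\eps\tau$, and obtain
\[
\|g'\|_\E^2=\int_S\|g\|^2=\int_{A+\eps\tau}\dotprod{g}{g'}
\le\Big(\int_{S'}\|g\|^2\Big)^{1/2}\|g'\|_\E .
\]
Hence $\int_S\|g\|^2\le\int_{S'}\|g\|^2$. Dividing by $\eps$ and letting $\eps\to0$ gives
\[
\dotprod{\tau}{\omega_F}\int_Q\|g\|^2\le\int_{\Gamma\cap O}\dotprod{\tau}{\omega}\,\|g\|^2 ,
\]
where $\omega$ is the outer unit normal to $\partial A$, and $\omega_F$ is its value on
$F$. We let $O$ shrink to $F$ and $Q$ exhaust $\relint(-F)$. This yields
$\int_{-F}\|g\|^2\le\int_F\|g\|^2$, and since $F=-F+\tau$ the lemma is proved.
\end{proof}

\subsection{}
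The next lemma is the tool for producing new balanced polytopes from a given one.

\begin{lem}\label{lemTrans}
Let $\Phi\subset A$ be a $\tau$-balanced polytope, and let $Z=\Sigma-\tau$.
\begin{enumerate}
\item\label{t1} If $\Phi+y\subset\inte(2A)\setminus\{0\}$, then $\Phi+y$ is disjoint from
$Z$.
\item\label{t2} Let $S$ be a relatively open subset of $\relint\Phi$, and let
$S'\subset\Phi$ be a Borel set containing $(S+Z)\cap\Phi$. Then
\[
\int_S\|g\|^2\le\int_{S'+\tau}\|g\|^2,\quad g\in\E_0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
First we prove \eqref{t1}. Choose $\eps>0$ so small that
$\Phi+y+\eps A\subset(2-\eps)A\setminus\eps A$. Let $f$ be smooth and supported in
$\eps A$, and let $y'\in y+\eps A$. By \eqref{eqGap}, $Ef$ vanishes on $\Phi+y'$. Since
$\Phi$ is $\tau$-balanced and $Ef\in\E_0$, it also vanishes on $\Phi+y'+\tau$. Hence no
point of $\Phi+y+\tau$ belongs to $\Sigma$.

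We turn to \eqref{t2}. Let $\psi$ be a smooth $H$-valued function on $\aff\Phi$, with
compact support $C\subset S$. We claim that there is $g'\in\E_0$ such that
\begin{equation}\label{eqPsi}
g'=\psi\ \text{ on } \Phi,\qquad g'=0\ \text{ on } (\Phi\setminus S')+\tau .
\end{equation}
For $b\in S$ we have $\Phi-b\subset\relint(\Phi-\Phi)\subset\inte(2A)$. Using a partition
of unity, we may therefore assume that $C\subset b+\inte(\delta A)$ and
$\Phi\subset b+(2-\delta)A$, for some $b\in S$ and $0<\delta<1$.

For small $\eta>0$ we extend $\psi$ to a smooth function $f_\eta$ on $\R^n$, supported in
the $\eta$-neighborhood of $C$. By \eqref{eqGap} we have $Ef_\eta=\psi$ on $\Phi$. As
$\Phi$ is $\tau$-balanced, it follows that the restriction of $Ef_\eta$ to $\Phi+\tau$ does
not depend on $\eta$. If $p\in\Phi\setminus S'$, then $p+\tau$ lies outside the closed set
$C+\Sigma$, so by \lemref{lemSupp} we have $(Ef_\eta)(p+\tau)=0$ for all sufficiently small
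$\eta$. Thus any one of the functions $Ef_\eta$ satisfies \eqref{eqPsi}.

For $g\in\E_0$ we now get
\[
\Big|\int_S\dotprod{g}{\psi}\Big|=\Big|\int_{\Phi+\tau}\dotprod{g}{g'}\Big|
\le\Big(\int_{S'+\tau}\|g\|^2\Big)^{1/2}\Big(\int_S\|\psi\|^2\Big)^{1/2}.
\]
Since such functions $\psi$ are dense in $L^2(S,H)$, this proves \eqref{t2}.
\end{proof}

\subsection{}
\begin{lem}\label{lemDown}
If a face $\Phi$ of $A$ is $\tau$-balanced, then so is every loose facet $\Psi$ of $\Phi$.
\end{lem}

\begin{proof}
Let $w\in\lin\Phi$ be the inner unit normal to $\Psi$, and let $\ell$ be the signed
distance from $\aff\Psi$ in $\aff\Phi$, non-negative on $\Phi$. There is a constant $M$
such that each $p\in\Phi$ lies within distance $M\ell(p)$ of $\Psi$. To see this, write
$p$ as a convex combination of vertices, and replace the vertices outside $\Psi$ by a fixed
point of $\Psi$.

Let $Q$ be a relatively open subset of $\Psi$ whose closure $\overline Q$ lies in
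$\relint\Psi$. By \lemref{lemLoose}, the compact set $\Phi-\overline Q$ is contained in
$\inte(2A)$. Put
\[
S=Q+(0,\eps)w,\quad S'=\{p\in\Phi:\ell(p)\le\eps\}.
\]
We take $\eps$ so small that $S\subset\relint\Phi$, and that all the points within distance
$(M+1)\eps$ of $\Phi-\overline Q$ belong to $\inte(2A)$.

Let $b\in S$ and $p\in\Phi\setminus S'$. Choose $c\in\Psi$ with $|p-c|\le M\ell(p)$, and let
$y=\eps(p-c)/\ell(p)$. Then $|y|\le M\eps$, and $p-y$ lies on the segment $[c,p]$. So the
set $\Phi+y-b$ contains $p-b$ and is contained in $\inte(2A)$. It does not contain the
origin, because $\ell\ge\eps$ on $\Phi+y$ while $\ell(b)<\eps$. By part \eqref{t1} of
\lemref{lemTrans} we conclude that $p-b\notin Z$.

Thus $(S+Z)\cap\Phi\subset S'$, and part \eqref{t2} of \lemref{lemTrans} applies. Dividing
the resulting inequality by $\eps$ and letting $\eps\to0$, we obtain
\[
\int_Q\|g\|^2\le\int_{\Psi+\tau}\|g\|^2,\quad g\in\E_0 .
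\]
It remains to let $Q$ exhaust $\relint\Psi$.
\end{proof}

\begin{lem}\label{lemCap}
Let $U,U'$ be saturated subspaces. If $A\cap U$ and $A\cap U'$ are $\tau$-balanced, then so
is $A\cap U\cap U'$.
\end{lem}

\begin{proof}
Denote $W=U\cap U'$, $P=A\cap U$, $P'=A\cap U'$ and $R=A\cap W$. We may assume that
$W\ne U$. Consider the open set
\[
O=P'+\{y\in\R^n : P'+y\subset\inte(2A)\}.
\]
A translate of $P'$ which contains a point outside $U'$ cannot contain the origin. Hence
part \eqref{t1} of \lemref{lemTrans}, applied to $P'$, gives
\begin{equation}\label{eqZO}
Z\cap O\subset U'.
\end{equation}

We claim that $p-b\in O$ whenever $p\in P$ and $b\in\relint R$. Let $\mathcal I$ be the set
of facets of $A$ which contain $p$ and meet $P'$, and let $v=\sum_{G\in\mathcal I}\tau_G$.
Since $U$ and $U'$ are saturated, we have $v\in W$. If $G,G'\in\mathcal I$ then
$p-\tau_{G'}\in A$ and $n_G(p)=1$, so $n_G(\tau_{G'})\ge0$. Hence $n_G(v)\ge2$ for every
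$G\in\mathcal I$. It follows that for small $\eta>0$ the point $y=p-\eta v$ satisfies
\[
n_G(y)+\max_{P'}n_G<2
\]
for every facet $G$. Indeed, for $G\in\mathcal I$ we have $n_G(y)<1$, while for
$G\notin\mathcal I$ the strict inequality holds already at $\eta=0$. Thus
$P'+y\subset\inte(2A)$. Moreover $\eta v-b\in R\subset P'$ for small $\eta$. Therefore
$p-b=(\eta v-b)+y\in O$, as claimed.

Let $Q$ be a relatively open subset of $R$ whose closure lies in $\relint R$. Let $B_\eps$
be the open ball of radius $\eps$ about the origin in $U\cap W^\perp$, and put
\[
S=Q+B_\eps,\quad S'=P\cap(W+B_\eps).
\]
By the claim and by compactness, for small $\eps$ we have $S\subset\relint P$ and
$P-S\subset O$. Then \eqref{eqZO} shows that $Z\cap(P-S)\subset W$, and so
$(S+Z)\cap P\subset S'$. We apply part \eqref{t2} of \lemref{lemTrans} to $P$, divide by
the volume of $B_\eps$, and let $\eps\to0$. The orthogonal projection of $S'$ on $W$ is
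eventually contained in any given neighborhood of $R$, so we get
$\int_Q\|g\|^2\le\int_{R+\tau}\|g\|^2$. Letting $Q$ exhaust $\relint R$ concludes the proof.
\end{proof}

\subsection{}
We can now state the outcome of this section. Its first assertion involves no restriction
on the parallelohedron or on its dimension.

\begin{thm}\label{thmKey}
Let $A=-A$ be a parallelohedron, and let \eqref{eqBasis} be an orthonormal basis in
$L^2(A,H)$. Suppose that $\dotprod{\varphi_i}{\varphi_j}\ne0$. Then for every facet $F$,
\[
\dotprod{u_i-u_j}{\tau_F}\in\Z\quad\text{or}\quad\int_{A\cap V(F)}e_{u_i-u_j}=0 .
\]
In particular, if $A$ is rigid then $u_i-u_j\in L^*$.
\end{thm}

\begin{proof}
By Lemmas \ref{lemFacet} and \ref{lemDown}, every face $\Phi$ accessible from $F$ is
$\tau_F$-balanced. If $\Phi$ is also full, then by \lemref{lemFull} the subspace $\lin\Phi$
is saturated and $A\cap\lin\Phi$ is $\tau_F$-balanced. Repeated use of \lemref{lemCap}
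shows that $A\cap V(F)$ is $\tau_F$-balanced. The polarized form of \eqref{eqBal}, for the
functions $e_{u_i}\varphi_i$ and $e_{u_j}\varphi_j$, now reads
\[
\dotprod{\varphi_i}{\varphi_j}\,\big(e^{2\pi i\dotprod{u_i-u_j}{\tau_F}}-1\big)
\int_{A\cap V(F)}e_{u_i-u_j}=0 .
\]
This is the first assertion. If $V(F)=\{0\}$ then the integral is equal to one, and the
second assertion follows.
\end{proof}


\section{Conclusion of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}\label{secCon}

\subsection{}
Spectrality is preserved by invertible affine maps, so whenever needed we may normalize a
convex factor as in \secref{secVec}. If $\Lam$ is a spectrum for $m_A\times\nu$, then the
functions $e_u(x)e_v(y)$, $(u,v)\in\Lam$, form a basis of the type \eqref{eqBasis} with
$H=L^2(\nu)$. By \lemref{lemWeak}, $A$ is a parallelohedron, and hence $L^*$ is a spectrum
for $A$. This proves the first assertion of \thmref{thmB}.

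\subsection{}
Next we prove the conclusion of \thmref{thmC} for every rigid parallelohedron $A$. By
Lemmas \ref{lemBelt}, \ref{lemZon} and \ref{lemFive}, this implies the theorem.

Let $\Lam$ be a spectrum for $m_A\times\nu$, and write $\Lam_u=\{v:(u,v)\in\Lam\}$. For a
coset $c$ of $L^*$, let $H_c$ be the closed span in $L^2(\nu)$ of the functions $e_v$ with
$v\in\Lam_u$ and $u\in c$. By \thmref{thmKey} these spaces are mutually orthogonal. Their
sum is all of $L^2(\nu)$, since $\Lam$ gives a complete system.

Fix $u\in c$. The functions $e_v$ $(v\in\Lam_u)$ are clearly orthonormal. Suppose that
$\psi\in H_c$ is orthogonal to all of them. Then $e_u(x)\psi(y)$ is orthogonal to
$e_{u'}(x)e_{v'}(y)$ for every $(u',v')\in\Lam$. For $u'=u$ this is our assumption, for
$u'\in c\setminus\{u\}$ it holds because $e_u$ and $e_{u'}$ are orthogonal in $L^2(A)$, and
for $u'\notin c$ it holds because $e_{v'}$ is orthogonal to $H_c$. Hence $\psi=0$, and
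$\{e_v:v\in\Lam_u\}$ is an orthonormal basis in $H_c$. (This last argument is the one used
in \cite[Lemma~2]{JP99} and \cite{GL16}.)

Conversely, suppose that $\Lam$ has the form described in \thmref{thmC}. Each coset $c$ is
a spectrum for $A$, so the points $(u,v)\in\Lam$ with $u\in c$ give an orthogonal basis in
$L^2(A,H_c)$. Summing over $c$ shows that $\Lam$ is a spectrum for $m_A\times\nu$.

\subsection{}
Choose one point $u$ from each coset of $L^*$. By what we have just proved, the union of
the corresponding sets $\Lam_u$ is a spectrum for $\nu$. Thus \emph{if $A$ is rigid and
$m_A\times\nu$ is spectral, then $\nu$ is spectral.}

Now let $A=A_1\times\dots\times A_r$ be as in \thmref{thmB}, with $m_A\times\nu$ spectral.
Conditions \eqref{c1} and \eqref{c2} are inherited by direct factors, so after a further
splitting we may assume that each $A_i$ either satisfies \eqref{c3}, or is indecomposable
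and satisfies \eqref{c1} or \eqref{c2}. By the first assertion of \thmref{thmB}, every
$A_i$ is a parallelohedron, so by \secref{secRig} it is rigid. We can therefore remove the
factors $A_1,\dots,A_r$ one at a time, the role of $\nu$ being played at each step by the
normalized product of the remaining measures. This proves \thmref{thmB}.

The ``only if'' part of \thmref{thmA} is the case where $\nu$ is the normalized Lebesgue
measure on $B$. The ``if'' part holds since a product of spectra is a spectrum for the
product.

\subsection{}
Finally, let $A$ be as in \corref{corD}. If $A$ is indecomposable, then \thmref{thmC} with
$\nu=\delta_0$ shows that every spectrum for $A$ is a coset of $L^*$. If $A=A_1\times A_2$,
then both factors are parallelohedra, with lattices $L_1$ and $L_2$. For any function $t$
on $L_1^*$, the set
\[
\{(u,v+t(u)) : u\in L_1^*,\ v\in L_2^*\}
\]
is a spectrum for $A$. If $t(0)\notin L_2^*$ and $t$ vanishes elsewhere, then this spectrum
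is not a translate of $L_1^*\times L_2^*$.


\section{Remark}\label{secRem}

One would like to have \thmref{thmA} for every convex body, and this we have not proved.
The conditions \eqref{c1}--\eqref{c3} were used only to verify rigidity. So by
\secref{secCon}, all the results in the introduction would hold without them if the
following geometric question has a positive answer: \emph{is every indecomposable
parallelohedron rigid?}

We do not know the answer for $n\ge6$, even for Voronoi cells of lattices. The proof of
\lemref{lemFive} does not extend to these dimensions, because from rank five on the
vertices of a Delaunay simplex need not generate the lattice.


\end{document}
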